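# A sum rule for the fluctuations of natural time under time reversal and the determination of their scaling exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuations $\Delta\chi_l$ of the average natural time under time reversal have been proposed, on heuristic and numerical grounds, as an estimator of the Hurst exponent $H$ and as a means of distinguishing seismic electric signals from manmade noise. We show that they obey an exact sum rule: their total over all window lengths $l$ is fixed by the ratio of the arithmetic to the geometric mean of the data, whatever the correlations. We then determine the scaling exponent $\chi_H$ for every positive stationary ergodic series. The relation $\chi_H=H-1$, previously observed for fractional Gaussian noise, holds whenever all moments are finite. With finitely many moments it can fail, and we find the sharp bounds that replace it. We also derive the amplitudes for fractional Gaussian noise and fractional Brownian motion, and show that $\Delta\chi_l$ limits how far the entropies $S$ and $S_-$ can lie from their "uniform" value.

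## I. INTRODUCTION

Natural time analysis [1] assigns to the $k$-th of $N$ successive events the index $\chi_k=k/N$ and the weight $p_k=Q_k/\sum_nQ_n$. Here $Q_k>0$ is the size of the event, for example the duration of an electric pulse. With $\langle f(\chi)\rangle=\sum_kp_kf(\chi_k)$, the entropy in natural time is [2]

$$S=\langle\chi\ln\chi\rangle-\langle\chi\rangle\ln\langle\chi\rangle. \tag{1}$$

Time reversal, $\mathcal Tp_k=p_{N-k+1}$, turns $S$ into $S_-$. For seismic electric signal (SES) activities, both have been reported [3,4] to lie below the "uniform" value $S_u=\frac12\ln2-\frac14$.

Varotsos, Sarlis, Skordas and Lazaridou [4,5] introduced a further diagnostic. A window of $l$ events slides through the series and is read in natural time at each position. Writing $\mathrm E$ for the average over positions, one forms

$$\Delta\chi_l^2=\mathrm E[D^2],\qquad D=\langle\chi\rangle-\langle\mathcal T\chi\rangle=\sum_{k=1}^l\frac{2k-l-1}{l}\,p_k. \tag{2}$$

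From an assumed power law for the correlations of $p_k-p_{l-k+1}$, they inferred

$$\Delta\chi_l\propto l^{\chi_H}. \tag{3}$$

Their simulations gave $\chi_H\approx H-1$ for fractional Gaussian noise (fGn) and $\chi_H\approx H$ for fractional Brownian motion (fBm). In their field data, $\Delta\chi_l$ rose with $l$ for SES activities and fell for "artificial" noises (AN). Related measures built on $S-S_-$ have since been developed [6]. To our knowledge, however, Eq. (3) has not been proved, nor has $\chi_H$ been identified for a general series.

Exact theories do exist for detrended fluctuation analysis [7,8]. They use the fact that its squared fluctuation function is quadratic in the data. They do not cover Eq. (2), because $D$ is divided by the random total of its own window, so that $\Delta\chi_l$ is not determined by the autocorrelation function.

This paper has two aims. The first is an exact sum rule over the window length (Sec. II). The second is the determination of $\chi_H$ without any Gaussian, mixing or moment assumption (Sec. III). Section IV treats fGn and fBm, and Sec. V gives the consequences for the classification of signals and for the entropy.

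The closest mathematical precedent is in the theory of $A_\infty$ weights. Fefferman, Kenig and Pipher [9] and Buckley [10] related the ratio of arithmetic to geometric means to sums of squared relative differences over scales, using dyadic intervals or the heat kernel (see also Refs. [11,12]). We borrow from that theory the idea of following a convex function of local averages from scale to scale. The new points are that this procedure closes exactly on the sliding-window quantity $D$, and that the resulting estimate can be reversed with no regularity assumption on the data.

## II. THE SUM RULE

### A. Passing from one window length to the next

Let $(j,l)$ denote the window $Q_{j+1},\dots,Q_{j+l}$. We consider its ordinary mean and two triangular means, which time reversal exchanges:

$$m_{j,l}=\frac1l\sum_{k=1}^lQ_{j+k},\qquad a_{j,l}=\sum_{k=1}^l\frac{2k\,Q_{j+k}}{l(l+1)},\qquad b_{j,l}=\sum_{k=1}^l\frac{2(l+1-k)\,Q_{j+k}}{l(l+1)}. \tag{4}$$

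The triangular means are convex combinations of ordinary ones:

$$a_{j,l}=\sum_{n=1}^l\frac{2n}{l(l+1)}\,m_{j+l-n,n},\qquad b_{j,l}=\sum_{n=1}^l\frac{2n}{l(l+1)}\,m_{j,n}. \tag{5}$$

Fix a window with $l\ge2$, drop its indices, and put $\tilde a=a_{j+1,l-1}$ and $\tilde b=b_{j,l-1}$. In these two shorter means, $Q_{j+k}$ has weights proportional to $k-1$ and $l-k$. Since $\sum_kkp_k=(l+1+lD)/2$, we find

$$\begin{aligned}a&=m(1+u),& b&=m(1-u),& u&=lD/(l+1),\\ \tilde a&=m(1+v),&\tilde b&=m(1-v),& v&=lD/(l-1).\end{aligned} \tag{6}$$

Equivalently, $a=(l\tilde a+\tilde b)/(l+1)$ and $b=(\tilde a+l\tilde b)/(l+1)$. This is the recursion of a persistent random walk that turns with probability $1/(l+1)$ (cf. Ref. [13]).

The two pairs in Eq. (6) have the same midpoint, and $|u|\le|v|<1$. Hence, for any convex function $\varphi$,

$$\delta^\varphi_{j,l}\equiv\varphi(\tilde a)+\varphi(\tilde b)-\varphi(a)-\varphi(b)\ge0, \tag{7}$$

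and $\delta^\varphi=0$ if $\varphi$ is affine. For $\varphi=-\ln$ the mean $m$ cancels, leaving a function of $D$ alone:

$$\delta^{-\ln}_{j,l}=g_l(D)\equiv\ln\frac{1-l^2D^2/(l+1)^2}{1-l^2D^2/(l-1)^2}. \tag{8}$$

Writing $g_l=\int_{u^2}^{v^2}dx/(1-x)$ shows that

$$w_lD^2\le g_l(D)\le\frac{w_lD^2}{1-v^2},\qquad w_l=\frac{4l^3}{(l^2-1)^2}>\frac4l, \tag{9}$$

where we used $v^2-u^2=w_lD^2$.

### B. A single record

Take any positive numbers $Q_1,\dots,Q_N$, and let $J$ be the logarithm of the ratio of their arithmetic to their geometric mean. Sum Eq. (7) over all windows in the record. The $a$ terms telescope at fixed right end and the $b$ terms at fixed left end, so

$$\sum_{l=2}^N\sum_{j=0}^{N-l}\delta^\varphi_{j,l}=\sum_{n=1}^N\big[2\varphi(Q_n)-\varphi(a_{0,n})-\varphi(b_{N-n,n})\big]. \tag{10}$$

The choice $\varphi(x)=x$ shows that the $2N$ numbers $a_{0,n}$, $b_{N-n,n}$ have the same arithmetic mean as the record. For $\varphi=-\ln$, Jensen's inequality therefore bounds the right side by $2NJ$. By Eq. (9), *every positive record satisfies*

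$$\sum_{l=2}^N\frac{N-l+1}{N}\,w_l\,\Delta\chi_l^2\le2J. \tag{11}$$

No statistical assumption has been made, and $\Delta\chi_l$ is exactly the quantity computed in Refs. [4,5].

### C. Stationary series

From now on, a *stationary series* means a positive, nonconstant, strictly stationary and ergodic sequence. The sliding average in Eq. (2) then equals the ensemble average. Put $\mu=\mathrm E[Q]$ and $\Phi^\varphi_l=\mathrm E[\varphi(a_{0,l})+\varphi(b_{0,l})]$. By stationarity,

$$\Phi^\varphi_{l-1}-\Phi^\varphi_l=\mathrm E[\delta^\varphi_{0,l}]. \tag{12}$$

Suppose that $\mu$ and $\mathrm E|\ln Q|$ are finite. By the mean ergodic theorem and Eq. (5), $a_{0,l}$ and $b_{0,l}$ tend to $\mu$ in $L^1$. Moreover, $\ln a_{0,l}$ lies between the corresponding triangular mean of the $\ln Q_k$ and $a_{0,l}$ itself. Both bounds are convex combinations of identically distributed integrable variables, so $\ln a_{0,l}$ is uniformly integrable. The same holds for $\ln b_{0,l}$, and hence $\Phi_l^{-\ln}\to-2\ln\mu$.

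Summing Eq. (12) gives *the sum rule*

$$\boxed{\ \sum_{l=2}^\infty\mathrm E[g_l(D)]=2J,\qquad J=\ln\mathrm E[Q]-\mathrm E[\ln Q].\ } \tag{13}$$

The right side depends only on the distribution of a single $Q_k$. Correlations move the fluctuations under time reversal from one scale to another, but cannot change their total.

As a check, let $Q_k$ alternate between $1+\epsilon$ and $1-\epsilon$. Then $D=0$ for odd $l$ and $|D|=\epsilon/l$ for even $l$. The sum telescopes to $-\ln(1-\epsilon^2)$, which is $2J$.

If $1-\theta\le Q_k\le1+\theta$, then $|v|\le\theta$, and Eqs. (9) and (13) place $\sum_lw_l\Delta\chi_l^2$ between $2J(1-\theta^2)$ and $2J$. Taking long records with small $\theta$ shows that the constant 2 in Eq. (11) is optimal.

## III. THE SCALING EXPONENT OF A STATIONARY SERIES

### A. The general formula

The alternating series shows that $\Delta\chi_l$ need not follow a power law at every $l$. We therefore define

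$$\chi_H=\limsup_{l\to\infty}\frac{\ln\Delta\chi_l}{\ln l}, \tag{14}$$

which agrees with Eq. (3) whenever that equation holds asymptotically.

When $\mu$ is finite we choose units in which $\mu=1$; this does not affect $D$. Let $y_{j,l}=m_{j,l}-1$ and $y_l=y_{0,l}$. We measure $y_l$ with Huber's convex function [14]:

$$W_l=\mathrm E[h(1+y_l)],\qquad h(x)=\begin{cases}(x-1)^2,&0\le x\le2,\\ 2x-3,&x\ge2.\end{cases} \tag{15}$$

Note that $\min(y^2,|y|)\le h(1+y)\le2\min(y^2,|y|)$.

Our main result is the following. *For every stationary series with finite mean and every $l\ge2$,*

$$\Delta\chi_l^2\le\frac{12}{l^2}\sum_{n=1}^lnW_n,\qquad W_l\le5000\sum_{n>l}\frac{\Delta\chi_n^2}{n}. \tag{16}$$

*Consequently,*

$$\boxed{\ \chi_H=\frac12\limsup_{l\to\infty}\frac{\ln\mathrm E[\min(y_l^2,|y_l|)]}{\ln l},\qquad-1\le\chi_H\le0.\ } \tag{17}$$

*If the mean is infinite, then $\sum_l\Delta\chi_l^2/l$ diverges and $\chi_H=0$.*

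To prove this, we first note that convexity, $m=(a+b)/2$ and Eq. (5) give

$$2W_l\le\Phi^h_l\le\frac4{l(l+1)}\sum_{n=1}^lnW_n. \tag{18}$$

Next, $u=(a-b)/(a+b)$ satisfies $u^2\le2[h(a)+h(b)]$. This is clear if $h(a)+h(b)\ge\frac12$. Otherwise $a,b<2$ and $|a-1|+|b-1|<1$, so that $a+b>1$ and $u^2\le(a-b)^2\le2[h(a)+h(b)]$. Thus $\Delta\chi_l^2\le2(1+1/l)^2\Phi_l^h$, and Eq. (18) gives the first inequality in (16).

The second inequality is harder, because a window of very large total weight contributes much to $W_l$, while $D^2$ never exceeds unity. Let $\psi(x)=(2-x)_+^2$, where $x_+=\max(x,0)$. In Appendix A we prove that every stationary series, in any units and with or without a finite mean, obeys

$$\mathrm E[\delta^\psi_{0,l}]\le10^4\,\Delta\chi_l^2/l. \tag{19}$$

Since $h-\psi=2x-3$ is affine, $\delta^h=\delta^\psi$. Also $\Phi^h_n\to0$, because $h(x)\le2|x-1|$ and $a,b\to1$ in $L^1$. Equation (12) therefore gives $\Phi_l^h=\sum_{n>l}\mathrm E[\delta^\psi_{0,n}]$. Equations (18) and (19) now yield the second inequality.

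Let $\omega=\limsup\ln W_l/\ln l$. Since $W_l$ is bounded, $\omega\le0$. If $l^2W_l\to0$, then $ly_l\to0$ in probability, and the identity $Q_{l+1}-1=(l+1)y_{l+1}-ly_l$ would force the series to be constant. Hence $\omega\ge-2$. The first inequality in (16) then gives $2\chi_H\le\omega$. The second gives $\omega\le2\chi_H$ when $\chi_H<0$, and this is trivial when $\chi_H=0$. Equation (17) follows.

Finally, let $\mu=\infty$, and apply Eq. (19) to $Q_k/c$ for a constant $c>0$. The window means diverge almost surely, so $\Phi_n^\psi\to0$ by Eq. (5), convexity and bounded convergence. Hence $\Phi^\psi_l\le10^4\sum_{n>l}\Delta\chi_n^2/n$. As $c\to\infty$, the left side tends to 8 and the right side does not change. The tails of the series thus do not tend to zero, so it diverges. Since $\Delta\chi_l\le1$, this implies $\chi_H=0$.

### B. Relation to the Hurst exponent

For a series of finite variance, let $\sigma_l^2=\mathrm E[y_l^2]$, and define the Hurst exponent by $H-1=\limsup\ln\sigma_l/\ln l$. Then the following holds.

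*If $H\le\frac12$, then $\chi_H=H-1$. If $H>\frac12$ and $\mathrm E[Q^q]<\infty$ for some $q>2$, then*

$$\frac{q-1}{q-2H}\,(H-1)\le\chi_H\le H-1. \tag{20}$$

*Both bounds are attained for every $q>2$ and $\frac12<H<1$. In particular, $\chi_H=H-1$ for every stationary series whose moments are all finite.*

The proof starts from

$$(m-1)^2=h(m)+(m-2)_+^2,\qquad(m-2)_+^2=2\int_2^\infty(m-x)_+\,dx\le4\sum_{r=1}^\infty(m-2r)_+.$$

Cut a window of length $rl$ into $r$ windows of length $l$, with means $m^{(i)}$. Since these are positive,

$$\sum_{i=1}^r(m^{(i)}-2r)_+\le\Big(\sum_{i=1}^rm^{(i)}-2r\Big)_+=r\,(m_{0,rl}-2)_+.$$

Hence $\mathrm E[(m_{0,l}-2r)_+]\le W_{rl}/2$. The same expectation is also at most $r^{1-q}\mathrm E[m_{0,l}^q]\le r^{1-q}\mathrm E[Q^q]$. Therefore

$$W_l\le\sigma_l^2\le W_l+\sum_{r=1}^\infty\min\big(2W_{rl},\,4r^{1-q}\mathrm E[Q^q]\big). \tag{21}$$

The left inequality and Eq. (17) give $\chi_H\le H-1$.

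Suppose $\chi_H<-\frac12$, and choose $1<\gamma<-2\chi_H$. Then $W_l=O(l^{-\gamma})$, and the first entry of the minimum alone gives $\sigma_l^2=O(l^{-\gamma})$. Hence $\chi_H=H-1$. This settles the case $H\le\frac12$, where the only other possibility is $\chi_H=-\frac12=H-1$. It also shows that $\chi_H\ge-\frac12$ when $H>\frac12$.

For $H>\frac12$ we may assume $\chi_H<0$. Take $0<\gamma<-2\chi_H$, so that $\gamma<1$. In Eq. (21), use the first entry for $r\le l^{\gamma/(q-1-\gamma)}$ and the second for larger $r$. This gives

$$2-2H\ge\frac{\gamma(q-2)}{q-1-\gamma}.$$

Letting $\gamma\to-2\chi_H$ and rearranging yields the lower bound in Eq. (20). Appendix B constructs a series that attains it. The upper bound is attained by the exponential of fGn, all of whose moments are finite.

### C. Heavy tails without correlations

Let the $Q_k$ be independent and identically distributed (IID), with $\mathrm P(Q>x)=x^{-\alpha+o(1)}$ and $1<\alpha<2$. We use the von Bahr–Esseen inequality [15], which states that $\mathrm E|\sum_k\xi_k|^r\le2\sum_k\mathrm E|\xi_k|^r$ for independent centered variables and $1\le r\le2$. It gives $W_l\le2\mathrm E|y_l|^r=O(l^{1-r})$ for all $1\le r<\alpha$. On the other hand, $W_l\ge\mathrm P(\max_{k\le l}Q_k>2l)=l^{1-\alpha+o(1)}$. Equation (17) therefore gives

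$$\chi_H=(1-\alpha)/2. \tag{22}$$

A series with no memory can thus have the same exponent as fGn with $H=(3-\alpha)/2$, which approaches unity as $\alpha\to1$.

## IV. FRACTIONAL GAUSSIAN NOISE AND FRACTIONAL BROWNIAN MOTION

### A. The descending curves

Consider a stationary series of finite variance with $\mu=1$. Let $Y=mD=l^{-2}\sum_k(2k-l-1)Q_k$ and $F_l=\mathrm E[Y^2]$. The sequences $F_l$ and $\sigma_l^2$ determine each other:

$$l^4F_l=4\sum_{n<l}n^3\sigma_n^2-l^2(l-1)^2\sigma_l^2,\qquad\sigma_l^2=\sum_{n>l}w_nF_n-\frac{l^2F_l}{(l+1)^2}. \tag{23}$$

For the first relation, put $R_n=\sum_{k\le n}(Q_k-1)$, so that $l^2Y=(l-1)(R_0+R_l)-2\sum_{n=1}^{l-1}R_n$. Then apply the identity

$$\mathrm E\Big[\Big(\sum_ic_iR_i\Big)^2\Big]=-\sum_{i<k}c_ic_k\,\mathrm E[(R_k-R_i)^2],\qquad\text{valid for }\sum_ic_i=0, \tag{24}$$

with $\mathrm E[(R_{i+n}-R_i)^2]=n^2\sigma_n^2$. For the second relation, sum Eq. (12) with $\varphi=(x-1)^2$. In that case $\delta^\varphi=2w_lY^2$ and $\Phi^\varphi_l=2\sigma_l^2+2l^2F_l/(l+1)^2$, which tends to zero by the mean ergodic theorem.

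These relations lead to the amplitude in Eq. (3), and to a converse. *Let $0<H<1$ and $A>0$, and suppose that the variables $l^{2-2H}y_l^2$ are uniformly integrable. Then*

$$\sigma_l^2\sim A\,l^{2H-2}\quad\text{if and only if}\quad\Delta\chi_l^2\sim\frac{1-H}{1+H}\,A\,l^{2H-2}. \tag{25}$$

With $F_l$ in place of $\Delta\chi_l^2$, the two implications follow by inserting the power laws into the two relations (23). It remains to show that $\Delta\chi_l^2-F_l=o(l^{2H-2})$.

Equation (6) gives $Y^2\le2[(a-1)^2+(b-1)^2]$. By Eq. (5) and Jensen's inequality, $l^{2-2H}Y^2$ is then bounded by a positive combination of the variables $n^{2-2H}y_{j,n}^2$. The coefficients have a bounded sum because $H>0$, so $l^{2-2H}Y^2$ is uniformly integrable too.

Now $D=Y/(1+y_l)$. Where $|y_l|\le\eta\le\frac12$, we have $D^2=[1+O(\eta)]Y^2$. The event $|y_l|>\eta$ has probability tending to zero, and on it $D^2\le y_l^2/\eta^2$. By uniform integrability, it contributes $o(l^{2H-2})$ to both $\Delta\chi_l^2$ and $F_l$. Letting $\eta\to0$ completes the proof.

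The hypothesis holds for IID data of finite variance, with $H=\frac12$, by the central limit theorem and the constancy of $l\sigma_l^2$.

It also holds for $Q_k=G(X_k)$, where $X_k$ is fGn of unit variance with $H>\frac12$, $G$ is positive and square integrable, and $c_1=\mathrm E[XG(X)]\ne0$. Indeed, by the Hermite expansion [16], the covariance of $G(X_k)-1-c_1X_k$ is at most a constant times the square of that of $X_k$. Hence $l^{1-H}y_l$ is a Gaussian variable of variance $A=c_1^2$, plus a term tending to zero in mean square.

### B. The ascending curves

In Refs. [4,5], fBm is made positive by setting $Q_k=c+(X_k-\bar X)/s_N$, where $\bar X$ and $s_N$ are the mean and standard deviation of the record $X_1,\dots,X_N$. We apply this prescription to exact fBm, with $\mathrm E[(X_k-X_i)^2]=|k-i|^{2H}$.

*Fix $c$, $\eta>0$ and $l,l_0\ge2$. On the event $\min_kQ_k\ge\eta$, the ratio $\Delta\chi_l^2/\Delta\chi_{l_0}^2$ computed from one record converges in probability, as $N\to\infty$, to $B_l/B_{l_0}$, where*

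$$B_l=\frac1{3l^4}\sum_{r=1}^{l-1}(l-r)(2r^2+2lr+1-l^2)\,r^{2H}\sim\frac{H\,l^{2H}}{2(2H+1)(H+1)(H+2)}. \tag{26}$$

To see this, write $s_ND_{j,l}=Z_j/m_{j,l}$ with $Z_j=l^{-2}\sum_k(2k-l-1)X_{j+k}$. The coefficients sum to zero, so $Z_j$ is a finite combination of increments of $X$ and is stationary and ergodic. Equation (24) gives $\mathrm E[Z_j^2]=B_l$, and the asymptotic form is the limit of a Riemann sum.

Divide the record into $K$ nearly equal blocks. By self-similarity and continuity of fBm, for large $K$ and then large $N$, the oscillation of $Q_k$ over any two adjacent blocks is arbitrarily small with probability arbitrarily close to one. On each block, $m_{j,l}$ and $Q_k$ are then equal and constant up to a factor close to unity. For fixed $K$, the average of $Z_j^2$ over each block tends to $B_l$ in probability. Consequently,

$$\frac{s_N^2\,\Delta\chi_l^2}{N^{-1}\sum_kQ_k^{-2}}\to B_l$$

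in probability on the stated event. The normalizing factors do not depend on $l$, which proves the claim. Thus the slope $H$ found numerically in Refs. [4,5] is exact when $N\to\infty$ is taken before $l\to\infty$.

## V. CONSEQUENCES FOR THE CLASSIFICATION OF SIGNALS AND FOR THE ENTROPY

The ascent of $\Delta\chi_l$, used to recognize SES activities, has a range limited by $J$. Suppose a record satisfies $\Delta\chi_l\ge\Delta\chi_{l_0}(l/l_0)^\nu>0$ for $l_0\le l\le L<N$, with $\nu>0$. Keeping only these terms in Eq. (11), and comparing the sum with an integral, gives

$$\Big(\frac L{l_0}\Big)^{2\nu}\le1+\frac{\nu J}{(1-L/N)\,\Delta\chi_{l_0}^2}. \tag{27}$$

The sum rule also constrains comparisons with shuffled data. A record continued periodically, with a random origin, is a stationary series, and shuffling does not change its $J$. By Eq. (13), the curves $\mathrm E[g_l]$ of the original and the shuffled record, both so continued, must either coincide or cross. An excess at some scales is exactly balanced by a deficit at the others.

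The entropy criterion is tied to the same fluctuations. *For every stationary series with finite mean, the entropy of a window of length $l\ge2$ satisfies*

$$\sqrt{\mathrm E[(S-S_u)^2]}\le\frac2l+500\sqrt{T_l},\qquad T_l=\sum_{n>l}\frac{\Delta\chi_n^2}n, \tag{28}$$

*and so does $S_-$.*

For the proof, let $P_n=p_1+\dots+p_n$ in the window $(0,l)$. Then

$$P_n-\frac nl=\frac{l+n}l\,y_{0,l+n}-y_{n,l}-P_n\,y_{0,l}.$$

The left side has modulus at most one, so in the resulting bound each $|y|$ may be replaced by $\min(1,|y|)$. Since $\min(1,y^2)\le h(1+y)$, Eq. (16) bounds the root mean square of $P_n-n/l$ by $4\sqrt{5000\,T_l}$. If $f$ has total variation $V$ on $[0,1]$, summation by parts then bounds the root mean square of $\langle f\rangle-\int_0^1f$ by $V(1/l+4\sqrt{5000\,T_l})$.

Now $S=\langle f\rangle-f(\langle\chi\rangle)$ with $f(x)=x\ln(2x)-x+\frac12$. This function has $\int_0^1f=S_u$ and $V=\ln2$, and convexity gives $0\le f(x)\le|x-\frac12|$. Applying the preceding bound to $f$ and to $x$ yields Eq. (28). The reversed series has the same $\Delta\chi_n$, which gives the result for $S_-$.

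Hence $S$ and $S_-$ approach $S_u$, in root mean square, at least as fast as $l^{\chi_H+\epsilon}$ for every $\epsilon>0$. A sizable margin in the inequalities $S,S_-<S_u$ for long windows requires fluctuations under time reversal at still longer scales.

## VI. CONCLUSIONS

First, the fluctuations of natural time under time reversal obey the sum rule (13), and the optimal bound (11) holds for any single record.

Second, their scaling exponent is given by Eq. (17) for every stationary series of finite mean, and is zero otherwise. It equals $H-1$ whenever all moments are finite. Heavy tails can change it, as Eqs. (20) and (22) show, so they should be excluded before $\chi_H$ is read as a measure of memory.

All these results are analytical, and no field data were examined. The constants in Eqs. (16), (19) and (28) have not been optimized. They suffice for exponents, but are too large to give numerical tests for short records.

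## APPENDIX A: PROOF OF EQ. (19)

Fix $l\ge2$ and write $\delta_j=\delta^\psi_{j,l}$. The derivative $\psi'$ takes values in $[-4,0]$, has Lipschitz constant 2, and vanishes on $[2,\infty)$. By Eq. (6), $\tilde a-a=b-\tilde b=2mv/(l+1)$. Convexity and $0\le\psi\le4$ therefore give

$$0\le\delta\le\frac{2mv}{l+1}\big[\psi'(\tilde a)-\psi'(\tilde b)\big],\qquad\delta\le8. \tag{A1}$$

In particular, $\delta=0$ unless $m(1-|v|)<2$.

If $|v|\le\frac12$, only windows with $m<4$ contribute, and Eq. (A1) gives $\delta\le8m^2v^2/(l+1)\le128v^2/l$.

If $v>\frac12$, only windows with $\tilde b<2$ contribute. Call a position $j$ *marked* when both conditions hold. At a marked position,

$$\delta_j\le\frac{8m_{j,l}}{l+1},\qquad\sum_{i=j+1}^{j+l}(j+l-i)\,Q_i<l(l-1). \tag{A2}$$

Consider the positions $j=0,\dots,s$, where $s=\lfloor(l-1)/8\rfloor$. Suppose at least one is marked, and let $t$ be the last marked one. We need two facts.

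First, $v_s>\frac14$. The center of mass of the window $(j,l)$ is

$$\frac{\sum_iiQ_i}{\sum_iQ_i}=j+\frac{l+1}2+\frac{l-1}2\,v_j.$$

It cannot decrease as $j$ grows, since each step removes weight on the left and adds weight on the right. Hence $v_s\ge v_t-2s/(l-1)>\frac14$.

Second, the $\delta_j$ of the marked positions add up to less than 18. For a marked $j<t$, split $l\,m_{j,l}=\sum_{i=j+1}^{j+l}Q_i$ into the terms with $i\le t$ and those with $i>t$.

- For $i\le t$, the coefficient in Eq. (A2) is at least $l-s\ge7l/8$, so these terms total at most $8(l-1)/7$. There are at most $l/8$ such positions $j$, which together contribute at most $l(l-1)/7$.
- A term $Q_i$ with $i>t$ lies in at most $(t+l-i)_+$ windows with $j<t$. By Eq. (A2) at position $t$, all these terms together contribute less than $l(l-1)$.

The means $m_{j,l}$ of the marked positions $j<t$ thus add up to at most $8(l-1)/7$. Using Eq. (A2) for them and $\delta_t\le8$ for the last one, we obtain a total of at most $64/7+8<18$.

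The two facts combine into

$$\sum_{j=0}^s\delta_j\,\mathbf 1(v_j>\tfrac12)\le18\cdot\mathbf 1(v_s>\tfrac14).$$

We take expectations and use stationarity and $s+1\ge l/8$ to get

$$\mathrm E[\delta\,\mathbf 1(v>\tfrac12)]\le\frac{144}l\,\mathrm P(v>\tfrac14).$$

The reversed series is also stationary, and reversal changes the sign of $v$ while preserving $\delta$. The corresponding bound therefore holds for $v<-\frac12$. Adding the three cases and applying Chebyshev's inequality,

$$\mathrm E[\delta]\le\frac{128+16\cdot144}l\,\mathrm E[v^2]\le\frac{9728}l\,\Delta\chi_l^2,$$

where the last step uses $|v|\le2|D|$. This proves Eq. (19).

## APPENDIX B: A SERIES ATTAINING THE LOWER BOUND IN EQ. (20)

Fix $q>2$ and $\frac12<H<1$, and put $\gamma=2-2H$ and $\beta=\gamma/(q-2)$. For $i\ge2$, let $\xi^{(i)}_k\in\{0,1\}$ be independent stationary Markov chains with $\mathrm P(\xi_k^{(i)}=1)=\pi_i=i^{-2q}2^{-q\beta i}$. At each step, chain $i$ is redrawn from this distribution with probability $2^{-i}$ and otherwise keeps its value. Set

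$$Q_k=1+\sum_{i\ge2}2^{\beta i}\xi_k^{(i)}.$$

The chains are independent and mixing, so $Q_k$ is ergodic. The $i$-th term has $L^q$ norm $i^{-2}$, so $\mathrm E[Q^q]<\infty$. Normalizing the mean changes only the constants below.

Chain $i$ has correlation $(1-2^{-i})^r$ at lag $r$. The variance of its window mean therefore lies between two constant multiples of $\pi_i\min(1,2^i/l)$. Since $0<\gamma<1$, it follows that

$$\sigma_l^2\asymp\sum_ii^{-2q}\,2^{-\gamma i}\min(1,2^i/l)=l^{-\gamma+o(1)},$$

so the Hurst exponent is $H$.

Now write $y_l=y'+y''$, where $y'$ collects the centered contributions of the chains with $2^i\le M=l^{1/(1+\beta)}$. Then $\mathrm E[y'^2]=O(M^{1-\gamma}/l)$. For the remaining chains, $\mathrm E|y''|$ is at most twice the sum of their means, which is $O(M^{-\gamma-\beta})$. Since $\min(y_l^2,|y_l|)\le4y'^2+2|y''|$, we obtain

$$W_l=O\big(l^{-(\gamma+\beta)/(1+\beta)}\big),\qquad\frac{\gamma+\beta}{1+\beta}=\frac{2(1-H)(q-1)}{q-2H}.$$

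By Eq. (17), $\chi_H$ is at most the lower bound in Eq. (20), and hence equal to it.
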